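\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\NZ}{NZ}
\DeclareMathOperator{\pp}{pp}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bA}{\mathbb A}
\newcommand{\bM}{\mathbb M}
\newcommand{\bK}{\mathbb K}
\newcommand{\bH}{\mathbb H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\Fr}{\mathbf F}

\title[Nonzero solutions]{Nonzero solutions:\\ a dichotomy for uniqueness problems and for shuffle-closed infinite domain CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
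\maketitle

\begin{abstract}
The Bodirsky--Pinsker conjecture, in the form given to it by Barto and Pinsker, predicts that the CSP of a reduct of a finitely bounded homogeneous structure is in P whenever its core has a pseudo-Siggers polymorphism. Algorithms for templates built from a linear order typically determine which variables can come first, remove them, and repeat. When the elements also carry labels from a finite set, this step asks whether a finite domain instance has a solution other than a known trivial one. The theorem of Bulatov and Zhuk does not classify that problem: it can be easy even though prescribing the value of a single variable makes it NP-complete.

We prove that the nonzero solution problem of every finite template is in P or NP-complete, and that a gadget reduction from 3-coloring is the only source of hardness. We deduce the Bodirsky--Pinsker conjecture for all shuffle-closed first-order expansions of the rationals with finitely many labels on each point. This class contains the finite domain CSPs, and the conjecture remains open in general. A second consequence is a dichotomy, over every finite domain, for deciding whether a given solution is unique and whether it is minimal.
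\end{abstract}

\section{Introduction and Main Results}

For a relational structure $\bA$ of finite signature, the constraint satisfaction problem $\CSP(\bA)$ asks whether a given conjunction of atomic formulas is satisfiable in $\bA$. The templates studied here describe scheduling problems in which every job receives a starting time and one of finitely many labels.

Fix a finite set $D$ with $0\notin D$. We call $q$ the \emph{level} and $d$ the \emph{label} of $(q,d)\in\Q\times D$, and write $x<y$ if $x$ has smaller level than $y$. The \emph{front} of a tuple over $\Q\times D$ is obtained by replacing each entry of minimal level by its label, and every other entry by $0$.

As an example, let $D=\{a,b,*\}$, and let $R$ consist of the triples whose front is a permutation of $(a,b,b)$ or of $(*,*,0)$. A constraint $R(x,y,z)$ offers two options. Either the three jobs start together and their labels satisfy a 1-in-3 clause, or two of them start before the third and carry the label $*$. An instance of $\CSP(\Q\times D;<,R)$ can be attacked greedily, by looking for a nonempty set of jobs that can start first. This is a question about the finite set $D\cup\{0\}$, but it is not a CSP, since the assignment that is $0$ everywhere has to be excluded.

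\subsection{CSPs over finite structures}
A \emph{Siggers operation} is a $6$-ary operation $s$ satisfying
\[
s(x,y,x,z,y,z)\approx s(y,x,z,x,z,y).
\]
We use the following two results about finite domains.

\begin{theorem}[\cite{Sig}; see {\cite[Section 1.1]{BP}}]\label{thm:siggers}
An idempotent clone on a finite set contains a Siggers operation or has a clone homomorphism to the clone of projections.
\end{theorem}

\begin{theorem}[\cite{Bul,Zhuk}]\label{thm:BZ}
If a finite structure of finite signature has a Siggers polymorphism, then its CSP is in \textup{P}.
\end{theorem}

Suppose that every relation of a finite template $\bM$ contains the tuple $(0,\dots,0)$. The \emph{nonzero solution problem} $\NZ(\bM)$ asks whether a given instance has a solution which is not identically $0$. One could try all ways of fixing one variable to a nonzero value, and apply Theorem~\ref{thm:BZ} each time. This does not give the right borderline.

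\begin{example}\label{ex:parity}
Let $\bM$ have domain $\{0,a,b,*\}$ and one relation, consisting of $(0,0,0)$ and the permutations of $(a,b,b)$ and $(*,*,0)$. On a connected instance, fixing one variable to $a$ leaves a 1-in-3-SAT problem, so the problem with one fixed variable is NP-complete.

Nevertheless, $\NZ(\bM)$ is in P. The solutions with values in $\{0,*\}$ are the solutions of a homogeneous linear system over $\mathbb Z_2$. If this system has a nonzero solution, we accept. Otherwise the system with right-hand sides $1$ has at most one solution, and on each connected component this is the only candidate for a solution with values in $\{a,b\}$.
\end{example}

Here the hard solutions are not combined by a polymorphism into another solution of the same kind. Two different hard solutions produce a solution of a new kind, supported where they differ. In a general template the new kind may be hard again, and may lead back to the old one.

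For Boolean templates, the nonzero solution problem was classified by Creignou and H\'ebrard~\cite{CH}. The related problems of deciding uniqueness and minimality of a given Boolean solution were classified by Juban~\cite{Jub} and by Kirousis and Kolaitis~\cite{KK}. We are not aware of such classifications for arbitrary finite domains.

\subsection{CSPs over infinite structures}
The following conjecture is the main open problem on infinite domain CSPs. Cores are always model-complete cores.

\begin{conjecture}[Bodirsky and Pinsker; see~\cite{BPP}]\label{conj:BP}
Let $\bA$ be a finite signature reduct of a finitely bounded homogeneous structure. Then the core of $\bA$ pp-interprets all finite structures with parameters, or $\CSP(\bA)$ is in \textup{P}.
\end{conjecture}

Its first alternative has several descriptions. The equivalence of (ii) and (iii) below is the main theorem of Barto and Pinsker~\cite{BP}.

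\begin{theorem}[\cite{BOP,BKOPP,BP}]\label{thm:border}
For $\bA$ as in Conjecture~\ref{conj:BP}, the following are equivalent, and imply that $\CSP(\bA)$ is \textup{NP}-complete.
\begin{itemize}
\item[(i)] $\bA$ pp-constructs $\bK_3$.
\item[(ii)] The core of $\bA$ pp-interprets all finite structures with parameters.
\item[(iii)] The core of $\bA$ has no polymorphisms $s,\alpha,\beta$ such that
\[
\alpha s(x,y,x,z,y,z)\approx\beta s(y,x,z,x,z,y).
\]
\end{itemize}
\end{theorem}

Many confirmed cases of the conjecture rest on a reduction to a finite domain CSP by means of canonical polymorphisms~\cite{BM,MP}. The reducts of $(\Q;<)$, classified by Bodirsky and K\'ara~\cite{BK}, need a different method. A central role in their proof is played by the binary operation $\pp$, which makes the greedy strategy correct. The fronts are then Boolean, and three tractable cases arise. Mottet~\cite{Mot} has recently given uniform algorithms for these problems.

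The operation $\pp$ has a natural version with labels. Fix an order embedding $\varepsilon\colon\Q\to\Q_{>0}$ and put
\[
\pp\bigl((q,d),(q',d')\bigr):=
\begin{cases}
(q,d)&\text{if }q\le 0,\\
(\varepsilon(q'),d')&\text{if }q>0.
\end{cases}
\]

\begin{definition}
A \emph{shuffle-closed template} is a structure of finite signature on $\Q\times D$, for a finite set $D$, which has $<$ among its relations, and whose relations are preserved by $\pp$ and by the automorphisms of $(\Q;<)$ acting on levels.
\end{definition}

These templates fall under Conjecture~\ref{conj:BP}. They are reducts of the structure on $\Q\times D$ with the relation $<$ and one unary predicate for each label, which is finitely bounded and homogeneous.

The class is large. For \emph{any} set of nonzero tuples over $D\cup\{0\}$, the tuples whose front lies in this set form a relation preserved by $\pp$. In particular, a relation on $D$ can be imposed on jobs of equal level, so every finite domain CSP occurs up to polynomial-time equivalence. The case $|D|=1$ is the one treated in~\cite{BK}.

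\subsection{The result}
We confirm the conjecture for this class.

\begin{theorem}\label{thm:main}
Let $\bA$ be a shuffle-closed template. Then $\bA$ pp-constructs $\bK_3$, or $\CSP(\bA)$ is in \textup{P}. Hence Conjecture~\ref{conj:BP} holds for $\bA$, and $\CSP(\bA)$ is in \textup{P} whenever the core of $\bA$ has a pseudo-Siggers polymorphism.
\end{theorem}

The heart of the matter is a dichotomy over finite domains. Its hardness criterion, called \emph{stiffness}, is given in Definition~\ref{def:stiff}. It says that one particular kind of gadget reduction from 3-coloring works.

\begin{theorem}\label{thm:NZ}
Let $\bM$ be a finite, possibly multi-sorted, template all of whose relations contain the zero tuple. If $\bM$ is stiff, then $\NZ(\bM)$ is \textup{NP}-complete. Otherwise $\NZ(\bM)$ is in \textup{P}.
\end{theorem}

\begin{corollary}\label{cor:unique}
Let $\mathbb B$ be a finite structure of finite signature, and fix a partial order on its domain. Each of the following problems, whose input is an instance of $\CSP(\mathbb B)$ together with a solution, is in \textup{P} or \textup{NP}-complete.
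\begin{itemize}
\item[(i)] Is there another solution?
\item[(ii)] Is there another solution which is pointwise below the given one?
\end{itemize}
\end{corollary}

No constants are assumed to be available in $\mathbb B$. We stress that Conjecture~\ref{conj:BP} itself is not settled here, not even for all templates on $\Q\times D$. Section~\ref{sect:discussion} explains what is missing.

\subsection{Outline and proof strategy}
Section~\ref{sect:defs} introduces stiffness and a polynomial-time relaxation of $\NZ(\bM)$. Section~\ref{sect:rounding} contains the \emph{rounding lemma}, which shows that this relaxation is exact when $\bM$ is not stiff. The results above are derived from it in Section~\ref{sect:main}.

For the rounding lemma, we push a solution of the relaxation forward until its image has the property that every polymorphism is zero or surjective. Three things can then happen.
\begin{itemize}
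\item The image has a Siggers polymorphism, and rounding is immediate.
\item The image has a multiplication, which confines the problem to variables where the domains of the original relaxation shrink.
\item The image has a subtraction, which allows us to turn partial polymorphisms into total ones. This leads back to the first case.
\end{itemize}

Several ingredients have precedents.
\begin{itemize}
\item The identities attached to a graph are those of~\cite{BMOOPW}.
\item The relaxation combines singleton consistency with the free structures of~\cite{BBKO}.
\item Replacing a variable by one copy for each value of a second system is a trick of Mar\'oti~\cite{Mar}.
\item Shrinking domains on a set of mutually dependent variables follows the spirit of Bulatov's algorithm~\cite{Bul}.
\item The algebra we meet is reminiscent of term minimal algebras~\cite{Sze} and of subtractive varieties~\cite{Urs}.
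\item The greedy algorithm is that of~\cite{BK}.
\end{itemize}

\section{Definitions and Notation}\label{sect:defs}

A \emph{pp-power} of $\bA$ is a structure on a finite power of its domain whose relations are pp-definable in $\bA$. We say that $\bA$ \emph{pp-constructs} every structure homomorphically equivalent to one of its pp-powers.

\subsection{Pointed templates}
A \emph{pointed template} $\bM$ consists of finitely many finite sets, the \emph{sorts}, and finitely many relations. Each sort has a distinguished element $0$. Each relation is a subset of a product of sorts and contains the zero tuple.

An \emph{instance} $I$ has a finite set $X$ of variables, a sort $M_v$ for each $v\in X$, and constraints $R(v_1,\dots,v_k)$ on pairwise distinct variables of the appropriate sorts. Repeated variables can be accommodated by adding to $\bM$ the relations obtained by identifying coordinates.

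Throughout, $d$ is the largest size of a sort, and $r\ge3$ is an upper bound on the arities.

\subsection{Stiffness}
A \emph{restriction} of $I$ consists of a set $T_v\subseteq M_v$ for each variable and a set $T_C\subseteq R\cap(T_{v_1}\times\dots\times T_{v_k})$ for each constraint $C=R(v_1,\dots,v_k)$. An $m$-ary \emph{operation} on it is a family of functions $g_v\colon T_v^m\to M_v$ which, applied componentwise, sends $T_C^m$ into $R$ for every such $C$. Its \emph{diagonal} is the unary operation $g(x,\dots,x)$. Restrictions, operations and similar objects are \emph{nonzero} if they involve some value other than $0$.

By a \emph{graph} we mean a finite connected digraph with at least one edge; loops are allowed. For a graph $G$, a \emph{$G$-family} consists of a ternary operation $g_u$ for each vertex and a $6$-ary operation $g_e$ for each edge, such that for $e=(u,u')$
\begin{equation}\label{eq:sigma}
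g_u(x,y,z)\approx g_e(x,y,x,z,y,z),\qquad g_{u'}(x,y,z)\approx g_e(y,x,z,x,z,y).
\end{equation}
The six positions of $g_e$ correspond to the ordered pairs of distinct colors. Hence projections on a set with at least two elements can satisfy~\eqref{eq:sigma} if and only if $G$ is 3-colorable. Since $G$ is connected, all members of a $G$-family have the same diagonal.

\begin{definition}\label{def:stiff}
$\bM$ is \emph{stiff} if some instance has a nonzero restriction which admits a nonzero $G$-family only for 3-colorable graphs $G$.
\end{definition}

\subsection{Systems}
A \emph{system} $P$ on $X$ consists of a nonempty finite set $P_S$ of assignments on $S$, for each nonempty $S\subseteq X$ with $|S|\le r$. We require that, for $S'\subseteq S$, the set $P_{S'}$ consists exactly of the restrictions of the members of $P_S$. We write $P_v$ and $P_{vw}$ for small $S$. Products of systems, and inclusions and unions, are taken separately for each $S$.

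A \emph{map} $\varphi\colon P\to I$ is a family of functions $\varphi_v\colon P_v\to M_v$ such that, for each constraint with set of variables $S$, every member of $\varphi(P_S)$ satisfies the constraint. Its image is a system. Images of maps to $I$ are called \emph{admissible}. There are finitely many admissible systems, and they are closed under unions.

A \emph{polymorphism} of an admissible system $T$ is a map $T^m\to I$ whose image is contained in $T$. Polymorphisms are closed under composition.

The following is the form in which we use the failure of stiffness.

\begin{lemma}\label{lem:loose}
Suppose that $\bM$ is not stiff. Let $T$ be a nonzero admissible system, and let $\sim$ be an equivalence relation on each $T_v$. Then there are a graph $G$ which is not 3-colorable and a nonzero $G$-family of partial operations with the following properties.
\begin{itemize}
\item They are defined exactly on the tuples of pairwise equivalent elements of each $T_v$.
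\item If $S$ is the set of variables of a constraint, they send members of $T_S$ which are equivalent in every coordinate to an assignment satisfying the constraint.
\end{itemize}
\end{lemma}

\begin{proof}
Form an instance with a variable $(v,B)$ for each class $B$ of $T_v$, and restrict this variable to $B$. For each constraint $R(v_1,\dots,v_k)$ of $I$, and all classes $B_1,\dots,B_k$ whose product meets $T_{\{v_1,\dots,v_k\}}$, include the constraint $R((v_1,B_1),\dots,(v_k,B_k))$ and restrict it to that intersection. This restriction is nonzero and does not witness stiffness.
\end{proof}

\subsection{The relaxation}\label{sect:relax}
Let $\cV$ be the variety generated by all algebras with at most $d$ elements and a single idempotent Siggers operation. For a finite set $E$, the free algebra $\Fr(E)$ of $\cV$ is finite, and $\Fr$ is a functor.

A \emph{$\cV$-solution} of a system $P$ is a family of elements $t_S\in\Fr(P_S)$ compatible with the restriction maps. By functoriality, $\cV$-solutions pass to images and to larger systems.

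They also pass to products. Given $t\in\Fr(E)$ and $t'\in\Fr(E')$, substitute for each generator $e$ in $t$ the copy of $t'$ on the generators $(e,e')$, $e'\in E'$. This defines a function $\Fr(E)\times\Fr(E')\to\Fr(E\times E')$ which is natural in $E$ and $E'$.

A \emph{strategy of depth $j$} on $X$ is a nonempty finite set $H$ of assignments, each defined on at most $j$ variables. It must be closed under restriction, and every member on fewer than $j$ variables must extend within $H$ to any further variable. For $h\in H$ on at most $j-r$ variables, we obtain a system $H^h$ by setting
\[
H^h_S:=\{h'|_S : h\subseteq h'\in H,\ h'\text{ is defined on }S\}.
\]
The strategy is \emph{balanced} if every such $H^h$ has a $\cV$-solution. Its \emph{width} is $\max_v|H^\emptyset_v|$.

The following constructions turn a balanced strategy of depth $j$ into a balanced strategy.
\begin{itemize}
\item \emph{Pinning} an assignment $h\in H$ on $i\le j-r$ variables. We keep the assignments $h'$ on at most $j-i$ variables for which $h\cup h'\in H$. The depth becomes $j-i$, and $H^\emptyset$ is replaced by $H^h$.
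\item \emph{Collapsing} a set of variables. At each of them, all values are identified. The depth is unchanged.
\item \emph{Pulling back} along a function $\pi\colon X'\to X$. Each $v'\in X'$ receives the value of $\pi(v')$. The depth is unchanged and the width does not grow.
\end{itemize}
In each case, every system of the new strategy contains an image, or is a copy, of a system of the old one. This supplies the required $\cV$-solutions.

\section{The Rounding Lemma}\label{sect:rounding}

The values of the strategy in the following lemma need not be elements of $\bM$. This freedom is what makes the induction work.

\begin{lemma}[The rounding lemma]\label{lem:round}
Let $\bM$ be a pointed template which is not stiff, and let $I$ be an instance. Let $H$ be a balanced strategy on the variables of $I$, of width at most $n$ and depth at least $r+2n$. If there is a nonzero map $H^\emptyset\to I$, then $I$ has a nonzero solution.
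\end{lemma}

\begin{proof}
We use induction on $n$, for all instances simultaneously. If $n=1$, the map is itself a solution. Let $n\ge2$, write $Y:=H^\emptyset$, and suppose for a contradiction that $0$ is the only solution of $I$.

\bigskip\noindent
\textit{Step 1: Products of narrower strategies.}
Let $H_1,\dots,H_N$ be balanced strategies of width at most $n-1$ and depth at least $r+2n-2$. We claim that every map
\[
\Psi\colon H_1^\emptyset\times\dots\times H_N^\emptyset\to I
\]
is zero. For $N=1$ this is the induction hypothesis.

Let $N>1$, put $P:=H_2^\emptyset\times\dots\times H_N^\emptyset$, and suppose that $\Psi$ is nonzero. Form an instance $I'$ with variables $(v,p)$ for $v\in X$ and $p\in P_v$. It has the constraint $R((v_1,p_1),\dots,(v_k,p_k))$ whenever $R(v_1,\dots,v_k)$ is a constraint of $I$ and $(p_1,\dots,p_k)\in P_{\{v_1,\dots,v_k\}}$. The solutions of $I'$ are exactly the maps $P\to I$.

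Pull $H_1$ back along $(v,p)\mapsto v$. The functions $y\mapsto\Psi_v(y,p)$ form a nonzero map from the resulting system to $I'$. By the induction hypothesis, $I'$ has a nonzero solution. This is a nonzero map $P\to I$, so the claim follows by induction on $N$.

\bigskip\noindent
\textit{Step 2: A terminal image.}
Say that a system $P$ \emph{generates} $Q$ if $Q$ is the union of the images of finitely many maps $P^{m_i}\to I$ which all have the same diagonal. Every admissible system generates itself.

Generation is transitive. Suppose that $Q$ is generated from $P$ by maps $\Phi_i$, and $Q'$ from $Q$ by maps $\Psi_j$. Then the maps $\Psi_j(\Phi_{i_1},\dots,\Phi_{i_l})$, applied to disjoint blocks of arguments, have a common diagonal, and the union of their images is $Q'$.

Consider the finite nonempty set of nonzero systems generated by $Y$. Choose a terminal class of the generation preorder on this set, and in it a system $T$ for which $\sum_S|T_S|$ is minimal. Then the following hold.
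\begin{itemize}
\item[(T1)] Every polymorphism of $T$ is zero or maps onto every $T_S$. Indeed, a nonzero image lies in the terminal class and is contained in $T$. In particular, a nonzero unary polymorphism is a permutation, and its inverse, being a power of it, is a polymorphism.
\item[(T2)] If $T$ generates a nonzero system $Q$, then there is a nonzero map $\rho\colon Q^l\to I$ with image contained in $T$. Indeed, $Q$ generates $T$.
\end{itemize}
Fix a finite set $\cF$ of maps by which $Y$ generates $T$.

\bigskip\noindent
\textit{Step 3: The clone $\cC$ of idempotent polymorphisms of $T$ has a clone homomorphism $\chi$ to the projections.}
The clone $\cC$ acts faithfully on the finite set $\prod_vT_v$. If the claim fails, then $\cC$ contains a Siggers operation by Theorem~\ref{thm:siggers}. With this operation each $T_v$ lies in $\cV$, and hence so does each $T_S$. The restriction maps are homomorphisms.

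Pick a nonzero $b\in T_v$ and write $b=\Phi_v(y_1,\dots,y_m)$ with $\Phi\in\cF$. The product of the systems $H^{v\mapsto y_i}$ has a $\cV$-solution. So does its image under $\Phi$, which is contained in $T$ and has only the value $b$ at $v$. Evaluating this $\cV$-solution in the algebras $T_S$ gives a solution of $I$. By idempotency its value at $v$ is $b$, a contradiction.

\bigskip\noindent
\textit{Step 4: $T$ has a nonzero polymorphism $f$ whose diagonal is zero.}
Apply Lemma~\ref{lem:loose} with the full equivalence relations. We obtain a graph $G$ which is not 3-colorable, and a nonzero $G$-family of maps $g_i$ with common diagonal $\delta$. Let $Q$ be the union of their images, and let $\rho$ be given by (T2).

The composites $\rho(g_{i_1},\dots,g_{i_l})$, on disjoint blocks of arguments, are polymorphisms of $T$. At least one of them is nonzero, and they all have the diagonal $\eta:=\rho(\delta,\dots,\delta)$. It remains to show that $\eta$ is zero.

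Otherwise $\eta$ is invertible by (T1), and $\eta^{-1}\rho(\delta y_1,\dots,\delta y_l)$ belongs to $\cC$. Suppose that $\chi$ sends it to the $j$-th projection. Put
\[
g'_i(\bar x,y):=\eta^{-1}\rho\bigl(\delta y,\dots,\delta y,\,g_i(\bar x),\,\delta y,\dots,\delta y\bigr)\in\cC,
\]
with $g_i(\bar x)$ in position $j$. Identifying the variables in $\bar x$ shows that $\chi(g'_i)$ projects onto one of the variables in $\bar x$. The $g'_i$ satisfy~\eqref{eq:sigma} in these variables. Hence $G$ is 3-colorable, a contradiction.

We note three consequences.
\begin{itemize}
\item Every $T_S$ contains the zero tuple, since the diagonal of $f$ maps into $T$.
\item Every map $T^m\to I$ sends $(0,\dots,0)$ to $0$, since these values form a solution of $I$.
\item By (T1), $f$ is surjective. Replacing $\cF$ by the maps $f(\Phi_1,\dots,\Phi_m)$ with $\Phi_i\in\cF$, we may assume from now on that \emph{the members of $\cF$ have zero diagonal}.
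\end{itemize}
The \emph{unary parts} of a polymorphism $g$ are the polymorphisms $g(0,\dots,0,x,0,\dots,0)$.

\bigskip\noindent
\textit{Step 5: A polymorphism of $T$ whose unary parts are all zero is zero.}
Suppose not. In a counterexample, set as many arguments to $0$ as possible without making it zero. This gives a polymorphism $\mu$ of arity at least $2$ which vanishes whenever one of its arguments is $0$. By (T1), $\mu$ is surjective.

A \emph{product} at a variable $v$ is a term in $\mu$ whose leaves are labeled by elements of $T_v$. Its \emph{value} is obtained by evaluating it with $\mu_v$. A product with nonzero value has only nonzero leaves. By surjectivity, every element of $T_v$ is the value of products with arbitrarily many leaves.

Call a nonempty set $F\subseteq T_v\setminus\{0\}$ \emph{persistent at $v$} if, for every $N$, there is a product with value in $F$ in which each element of $F$ labels at least $N$ leaves.

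Persistent sets exist at every $v$ with $T_v\ne\{0\}$. To see this, write $b\to a$ if $a$ labels a leaf of some product with value $b$. This is a preorder on $T_v\setminus\{0\}$; let $F$ be a terminal class. Take a product with value in $F$ and at least $N|F|$ leaves. All its leaves lie in $F$. Each of them can be expanded to a product containing any prescribed element of $F$, so $F$ is persistent.

For $F$ persistent at $v$, let $K(v,F)$ consist of $v$ and all variables $w\neq v$ such that $(a,0)\notin T_{vw}$ for every $a\in F$. Choose $t$ and $F$ so that $K:=K(t,F)$ has minimal size. We claim:
\begin{equation}\label{eq:dep}
\text{for each }u\in K\setminus\{t\}\text{ there is }b\in T_u\text{ with }(0,b)\notin T_{tu}.
\end{equation}

Let $F':=\{b\in T_u:(a,b)\in T_{tu}\text{ for some }a\in F\}$. It is nonempty, and $0\notin F'$ because $u\in K$. Take a product at $t$ with value in $F$ in which each element of $F$ occurs at least $N|F'|$ times. Extend its leaves to pairs in $T_{tu}$ in such a way that each $b\in F'$ appears at least $N$ times as a second coordinate. The resulting product at $u$ has its value in $F'$, because $\mu$ preserves $T_{tu}$. Thus $F'$ is persistent at $u$.

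If $w\notin K$, then $(a,0)\in T_{tw}$ for some $a\in F$. Extending this pair to $T_{\{t,u,w\}}$ gives $b\in F'$ with $(b,0)\in T_{uw}$, so $w\notin K(u,F')$. Hence $K(u,F')\subseteq K$, and equality holds by minimality. In particular $t\in K(u,F')$, which proves~\eqref{eq:dep}.

Next we show that pinning $t$ shrinks the \emph{original} strategy throughout $K$:
\begin{equation}\label{eq:shrink}
|H^{t\mapsto y}_u|\le n-1\qquad\text{for all }y\in Y_t\text{ and }u\in K.
\end{equation}
This is clear for $u=t$. For $u\ne t$, take $b$ as in~\eqref{eq:dep} and write $b=\Phi_u(y_1,\dots,y_m)$ with $\Phi\in\cF$. If all pairs $(y,y_i)$ were in $Y_{tu}$, then applying $\Phi$, whose diagonal is zero, would give $(0,b)\in T_{tu}$. So some $y_i$ is missing from $H^{t\mapsto y}_u$.

For each $w\notin K$, choose $a_w\in F$ with $(a_w,0)\in T_{tw}$. By persistence there is a product at $t$ with nonzero value in which distinct leaves, labeled $a_w$, can be reserved for the variables $w\notin K$. We realize each leaf by a member of $\cF$ applied to pinned copies of $Y$, as follows.
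\begin{itemize}
\item For the leaf reserved for $w$, write $(a_w,0)=\Phi(h_1,\dots,h_m)$ with $\Phi\in\cF$ and $h_i\in Y_{tw}$.
\item For any other leaf, with label $a$, write $a=\Phi(h_1,\dots,h_m)$ with $\Phi\in\cF$ and $h_i\in Y_t$.
\end{itemize}
In both cases, substitute for the leaf the restriction of $\Phi$ to $H^{h_1}\times\dots\times H^{h_m}$. Different leaves use disjoint blocks of arguments.

The result is a map $\Psi$ to $I$ from a product of systems $H^h$, where each $h$ is defined on at most two variables, one of which is $t$. The map $\Psi$ is nonzero at $t$. At each $w\notin K$ it is identically zero, since the leaf reserved for $w$ is.

Therefore $\Psi$ remains well defined if, in each pinned strategy, we collapse the variables outside $K$. The resulting strategies are balanced and have depth at least $r+2n-2$. By~\eqref{eq:shrink} their width is at most $n-1$. This contradicts Step~1.

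\bigskip\noindent
\textit{Step 6: A subtraction.}
By Step~5, $f$ has a nonzero unary part, say in its first argument. Let
\[
f_i(x):=f(x,\dots,x,0,\dots,0),
\]
with $i$ occurrences of $x$. Then $f_1$ is nonzero, while the diagonal of $f$ is zero. So for some $i$, the polymorphism $f_i$ is invertible and $f_{i+1}$ is zero. Define
\[
x\ominus y:=f_i^{-1}f(x,\dots,x,y,0,\dots,0),
\]
with $y$ in position $i+1$. Then $x\ominus0=x$ and $x\ominus x=0$.

The polymorphism $\nu(y):=0\ominus y$ is nonzero. Otherwise $x\ominus(x\ominus y)$ would have zero unary parts, although its diagonal is the identity. Thus $\nu$ is invertible, and $x\oplus y:=x\ominus\nu^{-1}(y)$ has $0$ as a two-sided neutral element.

For $1\le i\le6$, define
\[
w_i(x_1,\dots,x_6,y):=z_1\oplus\dots\oplus z_6,\qquad\text{where }z_i:=x_i\text{ and }z_j:=x_j\ominus y\text{ for }j\ne i,
\]
and the sum is bracketed from the left. These polymorphisms have three properties.
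\begin{itemize}
\item[(W1)] If $b_j\ominus c=0$ for all $j\ne i$, then $w_i(b_1,\dots,b_6,c)=b_i$. In particular $w_i\in\cC$, and $\chi(w_i)$ is the $i$-th projection.
\item[(W2)] All $w_i$ have the same unary parts. The part in each $x_j$ is the identity, and the part in $y$ is the left-bracketed sum of five copies of $\nu(y)$.
\item[(W3)] $w_i\ominus w_j$ is zero for all $i,j$. This follows from (W2) and Step~5.
\end{itemize}

For $a,b\in T_v$, write $a\sim b$ if $a\ominus b=0$. This relation is reflexive. If $a\sim c$ and $b\sim c$, then by (W1) the values of $w_1$ and $w_2$ at $(a,b,c,\dots,c)$ are $a$ and $b$. So $a\sim b$ by (W3). It follows that $\sim$ is an equivalence relation.

By (W3), the values of $w_1,\dots,w_6$ at any argument are pairwise equivalent. By (W1), every $6$-tuple of pairwise equivalent elements arises in this way.

\bigskip\noindent
\textit{Step 7: The final contradiction.}
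Apply Lemma~\ref{lem:loose} to the relation $\sim$. We obtain a graph $G$ which is not 3-colorable, and a nonzero $G$-family of partial operations $g_i$, of arities $m_i\in\{3,6\}$, with common diagonal $\delta$. By Step~6, the composites
\[
\gamma_i:=g_i(w_1,\dots,w_{m_i})
\]
are total maps $T^7\to I$. They have the common diagonal $\delta$, and they are not all zero.

Let $Q$ be the union of their images, and take $\rho$ from (T2). Some composite $\rho(\gamma_{i_1},\dots,\gamma_{i_l})$, on disjoint blocks of arguments, is a nonzero polymorphism of $T$. By Step~5 it has a nonzero unary part, say for an argument in block $j$.

Put $\sigma(q):=\rho(0,\dots,0,q,0,\dots,0)$, with $q$ in position $j$. Since every $\gamma_i$ sends zero to zero, $\sigma$ is a map from $Q$ with image in $T$. By (W2), the unary part in question is
\[
\sigma g_{i_j}(\lambda x,\dots,\lambda x)=\sigma\delta\lambda(x),
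\]
where $\lambda$ is the corresponding unary part of the $w_i$. Hence $\eta:=\sigma\delta$ is a nonzero unary polymorphism, and is invertible by (T1).

Now set
\[
\hat g_i(x_1,\dots,x_{m_i}):=\eta^{-1}\sigma\gamma_i(x_1,\dots,x_{m_i},x_1,\dots,x_1).
\]
These are idempotent polymorphisms of $T$. By (W1), $\hat g_i$ agrees with $\eta^{-1}\sigma g_i$ on tuples of pairwise equivalent elements. Therefore the $\hat g_i$ satisfy~\eqref{eq:sigma} when $x,y,z$ are replaced by $w_1,w_2,w_3$.

Apply $\chi$ to these identities. It sends $w_1,w_2,w_3$ to three distinct projections, so the projections $\chi(\hat g_i)$ satisfy~\eqref{eq:sigma}. Thus $G$ is 3-colorable, a contradiction.
\end{proof}

\section{The main result}\label{sect:main}

We first derive the statements about finite domains.

\begin{proof}[Proof of Theorem~\ref{thm:NZ}]
The problem is clearly in NP. Suppose that $\bM$ is stiff, and fix a restriction witnessing this. Given a graph $G$, introduce one variable for each entry in the table of each member of a $G$-family. Identify variables as prescribed by~\eqref{eq:sigma}, and add the constraints expressing that the members are operations. Only entries belonging to the same variable of the witness are identified, so no constraint has a repeated variable.

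The resulting instance has size linear in that of $G$, and its solutions are the $G$-families. If $G$ is 3-colorable, then projections give a nonzero solution. Otherwise there is none, by stiffness. Hence $\NZ(\bM)$ is NP-hard.

Now suppose that $\bM$ is not stiff, and put $j:=r+2d$. Given an instance $I$, let $H$ initially consist of all assignments on at most $j$ variables which violate no constraint. Repeat the following as long as possible.
\begin{itemize}
\item If some $h\in H$ on fewer than $j$ variables fails to extend to some variable, delete $h$ and all its extensions.
\item Otherwise, if some system $H^h$ has no $\cV$-solution, delete $h$ and all its extensions.
\end{itemize}
Accept if a nonzero assignment remains.

The test in the second item takes polynomial time. Identify each $H^h_S$ with a subset of a fixed set $E$ of size $d^r$. The existence of a $\cV$-solution is then an instance of a CSP on $\Fr(E)$. Its relations are subalgebras of $\Fr(E)$ and graphs of homomorphisms between such subalgebras. There are finitely many of these, and the Siggers operation of $\Fr(E)$ preserves them, so Theorem~\ref{thm:BZ} applies. As there are polynomially many deletions, the entire algorithm runs in polynomial time.

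The restrictions of any solution of $I$ form a balanced strategy, and none of them is ever deleted. So the algorithm accepts if $I$ has a nonzero solution. Conversely, the final $H$ is a balanced strategy of depth $j$ and width at most $d$. If it contains a nonzero assignment, then the inclusion $H^\emptyset\to I$ is a nonzero map, and Lemma~\ref{lem:round} yields a nonzero solution.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
For (i), take one sort for each $a\in B$, namely the set $B$ with distinguished element $a$. Consider each relation $R$ obtained from a relation of $\mathbb B$ by identifying coordinates. For each $(a_1,\dots,a_k)\in R$, take a copy of $R$ on the sorts of $a_1,\dots,a_k$.

Instances over this pointed template correspond exactly to instances of $\CSP(\mathbb B)$ with a given solution. The nonzero solutions correspond to the other solutions. So Theorem~\ref{thm:NZ} applies. For (ii), restrict the sort of $a$ to the elements below or equal to $a$.
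\end{proof}

We turn to a shuffle-closed template $\bA$ on $\Q\times D$. Let $\mathcal R$ be the finite set of relations obtained from those of $\bA$ by identifying coordinates and then projecting to a nonempty set of coordinates. They are pp-definable in $\bA$, and hence preserved by $\pp$.

For $R\in\mathcal R$, let $R^0$ consist of the zero tuple and the fronts of the tuples in $R$. The \emph{front template} $\bM_\bA$ has the single sort $D\cup\{0\}$. Its relations are the $R^0$ and the unary relation $\{0\}$.

We use the shuffle operation only through the following observation. Let $p$ be the front of a tuple $\bar a\in R$, and let $\bar b\in R$. Translate $\bar a$ so that its minimal level is $0$, and apply $\pp$ to $\bar a$ and $\bar b$. This shows:
\begin{quote}
$(\ast)$\quad $R$ contains a tuple with front $p$ whose remaining entries have the same labels, and the same relative order of levels, as the corresponding entries of $\bar b$.
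\end{quote}

\begin{lemma}\label{lem:greedy}
If $\bM_\bA$ is not stiff, then $\CSP(\bA)$ is in \textup{P}.
\end{lemma}

\begin{proof}
Let $J$ be an instance of $\CSP(\bA)$. We reject if a single constraint is unsatisfiable. Otherwise, we view each constraint as a relation from $\mathcal R$ applied to distinct variables.

For a set $U$ of variables, let $J_U$ consist of the projections to $U$ of the constraints that meet $U$. Let $J_U^0$ be the instance over $\bM_\bA$ obtained from $J_U$ by replacing each relation $R$ by $R^0$. If $U\neq\emptyset$ and $J_U$ has a solution, then the front of this solution is a nonzero solution of $J^0_U$.

Conversely, let $p$ be a nonzero solution of $J_U^0$, and let $Z$ be the set of variables where it is nonzero. We claim that $J_U$ is satisfiable if and only if $J_{U\setminus Z}$ is. One direction is trivial.

For the other, take a solution of $J_{U\setminus Z}$. Place all variables of $Z$ on one new level below all levels it uses, with the labels given by $p$. Constraints disjoint from $Z$ remain satisfied. For a constraint $R$ of $J_U$ meeting $Z$, the values outside $Z$ extend to a tuple $\bar b\in R$, and $p$ restricts to a front of $R$. By $(\ast)$ and invariance under automorphisms of $(\Q;<)$, the constraint is satisfied.

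The algorithm starts with $U$ being the set of all variables, and accepts when $U$ is empty. In each round it uses Theorem~\ref{thm:NZ} to test whether $J_U^0$ has a nonzero solution, and rejects if not. Otherwise it goes through the variables $v\in U$ and adds the constraint $v=0$ whenever a nonzero solution remains afterwards. Let $Z$ be the set of variables that received no such constraint. Every remaining nonzero solution is nonzero exactly on $Z$, so we may continue with $U\setminus Z$.
\end{proof}

\begin{lemma}\label{lem:hard}
If $\bM_\bA$ is stiff, then $\bA$ pp-constructs $\bK_3$.
\end{lemma}

\begin{proof}
Fix an instance and a restriction $(T_v,T_C)$ witnessing stiffness. For $m\in\{3,6\}$, let
\[
N_m:=\{(v,\bar t):\bar t\in T_v^m,\ \bar t\ne(0,\dots,0)\}.
\]
We define a pp-formula $\phi$ whose free variables are the elements of $N_6$ and one further variable $w$. It is the conjunction of the following.
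\begin{itemize}
\item The formulas $x<w$, for all $x\in N_6$.
\item One formula for each constraint $C=R^0(v_1,\dots,v_k)$ and each $6\times k$ matrix which is not zero and has its rows in $T_C$. If the columns are $\bar t_1,\dots,\bar t_k$, the formula is $R(z_1,\dots,z_k)$. Here $z_i$ is $(v_i,\bar t_i)$ if $\bar t_i$ is nonzero. Otherwise $z_i$ is a new existentially quantified variable, subject to $w<z_i$.
\end{itemize}
Let $\bH$ be the following digraph. Its vertices are the pairs $(p,w)$ with $p\colon N_3\to\Q\times D$ and $w\in\Q\times D$. There is an edge from $(p,w)$ to $(p',w')$ if $w=w'$ and some $s\colon N_6\to\Q\times D$ satisfies $\phi(s,w)$ as well as
\[
p(v,(x,y,z))=s(v,(x,y,x,z,y,z)),\qquad p'(v,(x,y,z))=s(v,(y,x,z,x,z,y))
\]
for all $(v,(x,y,z))\in N_3$. This is a pp-power of $\bA$. We show that it is homomorphically equivalent to $\bK_3$.

Let $G$ be a finite connected subgraph of $\bH$ with at least one edge, and choose a witness $s_e$ for each edge. All vertices of $G$ have the same component $w$. Let $q$ be the least level of a value of any $s_e$; it is smaller than the level of $w$.

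In the assignments belonging to the vertices and edges of $G$, replace each value of level $q$ by its label, and all other values by $0$. Send all zero tuples to $0$. Each tuple required by $\phi$ to lie in a relation $R$ has no entry below level $q$. It is therefore turned into its front or into the zero tuple. Constraints with the relation $\{0\}$ are respected as well. We have thus obtained a nonzero $G$-family, and $G$ is 3-colorable by stiffness. By compactness, $\bH$ maps homomorphically to $\bK_3$.

For the converse, enumerate the permutations of $\{1,2,3\}$ as $\pi_1,\dots,\pi_6$, and let $w$ be an element of level $7$. For $c\in\{1,2,3\}$ define
\[
p_c(v,\bar t):=(j,\,t_{\pi_j(c)}),\qquad\text{where $j$ is least with }t_{\pi_j(c)}\ne0.
\]
Let $c\ne c'$. Index the positions of a $6$-tuple by $(1,2),(2,1),(1,3),(3,1),(2,3),(3,2)$, in this order, and define
\[
s(v,\bar t):=(j,\,t_{(\pi_j(c),\pi_j(c'))}),\qquad\text{where $j$ is least with }t_{(\pi_j(c),\pi_j(c'))}\ne0.
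\]
All six positions occur as $j$ varies, so $s$ is defined on all of $N_6$. It is related to $p_c$ and $p_{c'}$ as required for an edge.

It remains to check $\phi(s,w)$. Consider a matrix as in the definition of $\phi$, and let $r_j$ be its row in position $(\pi_j(c),\pi_j(c'))$. Some row is nonzero, so $R$ is nonempty. Start with any tuple of $R$. For $j=6,\dots,1$, apply $(\ast)$ with the front $r_j$ whenever $r_j$ is nonzero.

In the resulting tuple of $R$, the entries belonging to nonzero columns come first. They are ordered according to the least $j$ for which $r_j$ is nonzero in their column, and they carry the label given by that row. An automorphism of $(\Q;<)$ moves these entries to the values prescribed by $s$, and moves all other entries above level $7$. Hence $\phi(s,w)$ holds, and $c\mapsto(p_c,w)$ is a homomorphism from $\bK_3$ to $\bH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
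If $\bM_\bA$ is stiff, then $\bA$ pp-constructs $\bK_3$ by Lemma~\ref{lem:hard}. Otherwise $\CSP(\bA)$ is in P by Lemma~\ref{lem:greedy}. The remaining assertions follow from Theorem~\ref{thm:border}.
\end{proof}

\section{Discussion}\label{sect:discussion}

\subsection{Discussion of the rounding lemma}
The lemma asserts that \emph{some} nonzero solution exists. It does not assert that the values of the given strategy extend to a solution, and by Example~\ref{ex:parity} this is false unless $\mathrm P=\mathrm{NP}$. This is why the algorithm of Lemma~\ref{lem:greedy} determines only the set of variables that come first and never prescribes their labels.

The induction is on the width of the strategy, and not on the size of its image in the template. The image may grow when polymorphisms are applied. The inequality~\eqref{eq:shrink} transfers a dependency found in the image back to the strategy, where progress cannot be undone.

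\subsection{Discussion of the main theorem}
Reversing the order gives the same result for the dual of $\pp$. The relation $<$ is used only in Lemma~\ref{lem:hard}, where it keeps the entries belonging to zero columns away from the front.

Two features of shuffle-closed templates are essential to our proof. First, a front is a finite object. For templates whose elements involve several rational coordinates, the variables that come first may carry an infinite domain problem of their own. Second, there is only one trivial front. For tree-like templates, or when late variables pass information to the front, there are many trivial solutions, and Steps~5 and~6 do not apply as they stand.

\section{Conclusion}

For shuffle-closed templates, the pseudo-Siggers identity marks the border of tractability even though the finite problem solved in each round may be NP-hard once constants are added. Three questions seem to be the natural next steps towards Conjecture~\ref{conj:BP}.

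The first is whether Theorem~\ref{thm:NZ} extends to the problem of finding a solution which takes at least one value from a prescribed subset of the domain. This would allow many trivial solutions.

The second is whether the assumption on $\pp$ can be removed, giving the conjecture for all templates on $\Q\times D$.

The third is whether the rounding lemma has a version for $\omega$-categorical pointed templates. Such a version could support an induction on dimension for all structures interpretable in $(\Q;<)$.

\end{document}
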